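# A short proof of the $L_q(L_p)$ theorem for time-fractional evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem of Kim, Kim and Lim on the $L_q(L_p)$-solvability of $\partial_t^\alpha u=a^{ij}D_{ij}u+b^iD_iu+cu+f(u)$, for all $0<\alpha<2$ and $1<p,q<\infty$. It uses no fundamental solution, special functions, sharp functions, Muckenhoupt weights or operator-sum theorems. The only substantial result quoted is the Calderón–Zygmund theorem, which the original proof also uses. Variable coefficients are handled by moving the localized pieces of a solution apart and estimating their sum once. This also removes the original hypothesis that $a^{ij}$ has a limit at spatial infinity.

## 1. Introduction

### 1.1. The theorem

Fix $0<\alpha<2$, $1<p,q<\infty$ and $0<T<\infty$. Write $L_p$ and $H^k_p$ for the Lebesgue and Sobolev spaces on $\mathbb R^d$, and put

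$$I^\beta g(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}g(s)\,ds,\qquad I^0g=g.$$

These operators satisfy $I^\beta I^\gamma=I^{\beta+\gamma}$. Define

$$X_T=L_q((0,T);L_p),\qquad E_T=\{u\in L_q((0,T);H^2_p):\ u=I^\alpha g\text{ for some }g\in X_T\}.$$

The function $g$ is unique, because $I^{2-\alpha}u=I^2g$. We denote it by $\partial_t^\alpha u$ and set

$$\|u\|_{E_T}=\|u\|_{L_q((0,T);H^2_p)}+\|\partial_t^\alpha u\|_{X_T}.$$

Lemma 1 shows that $E_T$ is exactly the space $\mathbb H^{\alpha,2}_{q,p,0}(T)$ of [KKL], which encodes zero initial data, and that $\partial_t^\alpha$ is the Caputo derivative. We make three assumptions.

**(A1)** The coefficients are real and measurable, $|a^{ij}|,|b^i|,|c|\le K$, and $\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le K|\xi|^2$. Without loss of generality, $a$ is symmetric and $0<\delta\le1\le K$.

**(A2)$_\eta$** There are $0=T_0<\dots<T_\ell=T$ and $r>0$ such that
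$$|a^{ij}(t,x)-a^{ij}(s,y)|\le\eta$$
whenever $|x-y|\le r$, $|t-s|\le r$, and $s,t$ lie in the same interval $(T_{k-1},T_k)$.

**(A3)** The map $f:(0,T)\times H^2_p\to L_p$ is measurable in $t$, and $f_0:=f(\cdot,0)\in X_T$. For every $\varepsilon>0$ there is $K_\varepsilon$ such that
$$\|f(t,u)-f(t,v)\|_{L_p}\le\varepsilon\|u-v\|_{H^2_p}+K_\varepsilon\|u-v\|_{L_p}.$$

**Theorem.** *There is $\eta=\eta(\alpha,d,p,q,\delta,K)>0$ such that, under (A1), (A2)$_\eta$ and (A3), the equation*
$$\partial_t^\alpha u=a^{ij}D_{ij}u+b^iD_iu+cu+f(t,u)\tag{1}$$
*has a unique solution $u\in E_T$. It satisfies*
$$\|u\|_{E_T}\le N_0\|f_0\|_{X_T},$$
*where $N_0$ depends only on $\alpha,d,p,q,\delta,K,K_\varepsilon,T,\ell,r$.*

In [KKL], $a$ is uniformly continuous on each slab $(T_{k-1},T_k]\times\mathbb R^d$. Then (A2)$_\eta$ holds for every $\eta$, with $r$ determined by the modulus of continuity. So the Theorem contains their main result (Theorem 2.9 of the preprint), with the same dependence of $N_0$; they fix $\alpha$ and omit it from the list. We do not need their further assumption, for $p\ne q$, that $\lim_{|x|\to\infty}a(t,x)$ exists uniformly in $t$.

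### 1.2. Previous results and proofs

*Fundamental solutions.* Kim, Kim and Lim [KKL] estimate the kernel of $\partial_t^\alpha-\Delta$ through Fox $H$-functions. They then prove $L_2$ and BMO bounds and apply the Fefferman–Stein and Calderón–Zygmund theorems. Han, Kim and Park [HKP] and Park [Pa] build on this to allow Muckenhoupt weights. Park retains the condition at infinity.

*Level sets and mean oscillations.* For $\alpha<1$, Dong and Kim [DK1, DK2] avoid kernels and allow coefficients that are measurable in $t$ with small mean oscillation in $x$. Dong and Ryu [DR] recently gave a kernel-free treatment of spatially nonlocal operators in the same range. For $\alpha>1$, Dong and Liu [DL] allow small mean oscillation in $(t,x)$, taking [KKL] as an input. These works need no limit at infinity. They rest on local estimates, bootstrap arguments and maximal functions.

*Operator theory and general multiplier theorems.* The autonomous linear problem falls under the theories of Prüss [Pr, Theorem 8.7] and Zacher [Z1]; see also [Z2, §2]. This route uses UMD spaces, a functional calculus for the time derivative, an operator-sum theorem, and bounded imaginary powers or $\mathcal R$-sectoriality of the elliptic operator. For constant coefficients one can instead invoke Lizorkin's mixed-norm multiplier theorem [L], which implies Lemma 2 below. These deductions are brief, but the quoted theorems contain the main estimate and take much longer to prove than Lemma 2.

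### 1.3. What is new

The contribution is the proof, which treats all $\alpha,p,q$ together. It does not recover the weighted or mean-oscillation extensions above. There are three simplifications.

1. **The kernel analysis reduces to the Hausdorff–Young inequality** (§3). The symbol $(\mathrm i\tau)^\alpha+|\xi|^2$ is not smooth across $\tau=0$ when $\alpha\ne1$. But we need only one $\tau$-derivative, and $|\tau|^{\alpha-1}$ is locally in $L_\nu$ for some $\nu>1$. The dyadic scheme is Hörmander's [H], and the passage to mixed norms is that of Benedek, Calderón and Panzone [BCP].

2. **The coefficients are frozen at all points at once** (§5). For $p\ne q$, separate local estimates cannot simply be summed, which is why [KKL] assumes a limit at infinity. We change variables linearly in each piece, translate the pieces to disjoint positions, and apply the estimate for $\partial_t^\alpha-\Delta$ once, to their sum. I have not seen this device elsewhere.

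3. **One contraction handles the rest** (§6). We keep the time stepping of [KKL], but treat jumps, lower-order terms and the nonlinearity in the same step. No fractional Gronwall lemma or estimate of iterated integrals is needed.

### 1.4. The quoted result

Besides standard inequalities, basic Fourier analysis and the method of continuity, we use only the following theorem. See [BCP] for the Euclidean case and [GLY] for doubling metric spaces.

Let $Y=\mathbb R^{1+d}$ with $\rho(t,x)=|t|^{\alpha/2}+|x|$, or let $Y=\mathbb R$ with $\rho(t)=|t|^{\alpha/2}$. In either case $\rho(y-y')$ is a metric for which Lebesgue measure is doubling.

**Calderón–Zygmund theorem.** *Let $B$ be a Banach space, $G\in L_1(Y;\mathcal L(B))$ and $1<q_0,q_1<\infty$. Suppose that convolution with $G$ has norm at most $A$ on $L_{q_0}(Y;B)$, and that*
$$\int_{\rho(y)>2\rho(w)}\|G(y-w)-G(y)\|\,dy\le A\qquad\text{for all }w\ne0.\tag{2}$$
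*Then its norm on $L_{q_1}(Y;B)$ is at most $C(\alpha,d,q_0,q_1)A$.*

Below, $C$ denotes constants depending only on $\alpha,d,p,q,\delta,K$. Subscripts indicate further dependence.

## 2. The solution space

Young's inequality gives
$$\|I^\alpha g\|_{X_T}\le CT^\alpha\|g\|_{X_T},\tag{3}$$
so $E_T$ is a Banach space. Combining (3) with $\|v\|_{H^1_p}\le C\|v\|_{L_p}^{1/2}\|v\|_{H^2_p}^{1/2}$ and the Cauchy–Schwarz inequality gives
$$\|u\|_{L_q((0,T);H^1_p)}\le CT^{\alpha/2}\|u\|_{E_T}.\tag{4}$$

In [KKL], $\mathbb H^{\alpha,2}_{q,p,0}(T)$ consists of those $u\in L_q((0,T);H^2_p)$ that are limits in $X_T$ of functions $u_n\in C^2([0,T]\times\mathbb R^d)$ with two properties. First, $u_n(0)=0$, and also $\partial_tu_n(0)=0$ if $\alpha>1$. Second, the Caputo derivatives $g_n=I^{k-\alpha}\partial_t^ku_n$, $k=\lceil\alpha\rceil$, converge in $X_T$. Their limit defines $\partial_t^\alpha u$.

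**Lemma 1.** *The restrictions of functions in $C_c^\infty((0,\infty)\times\mathbb R^d)$ are dense in $E_T$. Moreover $E_T=\mathbb H^{\alpha,2}_{q,p,0}(T)$, with the same $\partial_t^\alpha$ and equivalent norms.*

*Proof.* Let $u=I^\alpha g\in E_T$. Multiply $u$ and $g$ by a smooth cutoff in $x$, extend them by zero outside $(0,T)$, and convolve with a mollifier compactly supported in $\{t>0\}$. On $(0,T)$ these operations commute with $I^\alpha$. They therefore approximate $u$ in $E_T$ by functions of the stated kind.

For any $u_n$ with the initial values above, $u_n=I^k\partial_t^ku_n=I^\alpha g_n$. Passing to the limit with (3) gives $\mathbb H^{\alpha,2}_{q,p,0}(T)\subset E_T$ and identifies the two derivatives. Density gives the reverse inclusion. The norm in [KKL] is $\|u\|_{E_T}+\|u\|_{X_T}$. ∎

## 3. The multiplier estimate

Put $Q(z,\xi)=z^\alpha+|\xi|^2$ for $\operatorname{Re}z>0$. The angle between $z^\alpha$ and the positive axis is less than $\alpha\pi/2<\pi$. Projecting onto its bisector gives
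$$|Q(z,\xi)|\ge\cos(\alpha\pi/4)\,\big(|z|^\alpha+|\xi|^2\big).\tag{5}$$

Let $\mathcal Fg(\tau,\xi)=\iint e^{-\mathrm it\tau-\mathrm ix\cdot\xi}g\,dt\,dx$. Fix $i,j$ and set
$$m_\lambda(\tau,\xi)=\frac{\xi_i\xi_j}{Q(\lambda+\mathrm i\tau,\xi)},\qquad\lambda>0.$$

**Lemma 2.** *For every Schwartz function $g$ on $\mathbb R^{1+d}$,*
$$\|\mathcal F^{-1}(m_1\mathcal Fg)\|_{L_q(\mathbb R;L_p)}\le C\|g\|_{L_q(\mathbb R;L_p)}.$$

*Proof.* Let $\Lambda(t,x)=(2^{2/\alpha}t,2x)$. Then
$$\rho\circ\Lambda=2\rho,\qquad m_1\circ\Lambda^n=m_{\lambda_n},\quad\text{where }\lambda_n=2^{-2n/\alpha}.$$
Choose $\varphi\in C_c^\infty(\mathbb R^{1+d})$ equal to $1$ near the origin. Put $\chi=\varphi-\varphi\circ\Lambda$ and $k_\lambda=\mathcal F^{-1}(\chi m_\lambda)$. The support of $\chi$ is compact and avoids the origin, and $k_\lambda$ is a Schwartz function.

*Step 1: one dyadic piece.* We claim that for some $\theta=\theta(\alpha)>0$,
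$$\|\rho^\theta k_\lambda\|_{L_1}+\|\nabla_{t,x}k_\lambda\|_{L_1}\le C\qquad\text{for all }\lambda>0.\tag{6}$$

Write $z=\lambda+\mathrm i\tau$. On $\operatorname{supp}\chi$, (5) gives $|Q|\ge C^{-1}(1+|z|^\alpha)$. Every $\xi$-derivative of $m_\lambda$ is a finite sum of terms of the form (polynomial in $\xi$)$\,\cdot\,Q^{-l}$, so it is bounded there. One $\tau$-derivative multiplies such a term by $-\mathrm il\alpha z^{\alpha-1}/Q$. This factor is bounded by $C$ if $\alpha\ge1$, and by $C|\tau|^{\alpha-1}$ if $\alpha<1$. Hence
$$|\partial^\gamma(\chi m_\lambda)|\le C(1+|\tau|^{\alpha-1})\,1_{\operatorname{supp}\chi}\qquad\text{for all }\gamma\in\{0,1\}^{1+d}.$$

The right side lies in $L_\nu$ for $\nu=1+\alpha/2\in(1,2)$, because $(1-\alpha)\nu<1$. For $y=(t,x)$ put
$$W(y)=\sum_{\gamma\in\{0,1\}^{1+d}}|y^\gamma|=(1+|t|)\prod_{l=1}^d(1+|x_l|)\ \ge\ \rho(y).$$
The Hausdorff–Young inequality gives $\|Wk_\lambda\|_{L_{\nu'}}\le C$. Choose $\theta>0$ with $(1-\theta)\nu>1$. By Hölder's inequality,
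$$\|W^\theta k_\lambda\|_{L_1}\le\|W^{\theta-1}\|_{L_\nu}\|Wk_\lambda\|_{L_{\nu'}}\le C.$$
The same argument with $\tau\chi$ or $\xi_l\chi$ in place of $\chi$ bounds the gradient. This proves (6).

*Step 2: summation.* Let
$$G_M=\sum_{|n|\le M}(\det\Lambda)^n\,k_{\lambda_n}\circ\Lambda^n,\qquad\text{so that}\qquad\mathcal FG_M=(\varphi\circ\Lambda^{-M}-\varphi\circ\Lambda^{M+1})\,m_1.$$
By (5), $|\mathcal FG_M|\le C$. Also $\mathcal FG_M\to m_1$ off the origin.

We check (2) for $G_M$. After a change of variables, the $n$-th term contributes at most
$$\int_{\rho(y)>2R}|k_{\lambda_n}(y-\Lambda^nw)-k_{\lambda_n}(y)|\,dy,\qquad R=\rho(\Lambda^nw)=2^n\rho(w).$$
If $R\le1$, then $|\Lambda^nw|\le R$, and the gradient bound in (6) bounds this integral by $CR$. If $R>1$, we use that both $y$ and $y-\Lambda^nw$ lie in $\{\rho>R\}$, so (6) bounds it by $CR^{-\theta}$. Summing two geometric series gives (2), uniformly in $M$.

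*Step 3: conclusion.* By Plancherel's theorem and the scalar Calderón–Zygmund theorem, convolution with $G_M$ has norm at most $C$ on $L_p(\mathbb R^{1+d})=L_p(\mathbb R;L_p)$.

Now regard it as a convolution in $t$ with the operator-valued kernel $\mathcal G(t)v=G_M(t,\cdot)*v$ on $B=L_p$. By Young's inequality,
$$\|\mathcal G(t-s)-\mathcal G(t)\|\le\int_{\mathbb R^d}|G_M(t-s,x)-G_M(t,x)|\,dx.$$
So (2) for $\mathcal G$ follows from (2) for $G_M$ with $w=(s,0)$. The Calderón–Zygmund theorem on $\mathbb R$, with $q_0=p$, gives
$$\|G_M*g\|_{L_q(\mathbb R;L_p)}\le C\|g\|_{L_q(\mathbb R;L_p)}.$$
Finally, $G_M*g\to\mathcal F^{-1}(m_1\mathcal Fg)$ pointwise by dominated convergence, and Fatou's lemma finishes the proof. ∎

## 4. The model equation

**Lemma 3.** *The operator $P=\partial_t^\alpha-\Delta$ is an isomorphism from $E_T$ onto $X_T$, and $\|P^{-1}\|\le Ce^T(1+T^\alpha)$.*

*Proof.* Since $P$ commutes with complex conjugation, we may work with complex-valued functions. For $s\ge0$, let $\mathcal D_s$ consist of the functions $u$ on $\mathbb R^{1+d}$ that vanish for $t\le s$ and for which $e^{-t}u$ is Schwartz. Write
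$$\tilde u(z,\xi)=\iint e^{-zt-\mathrm ix\cdot\xi}u\,dt\,dx,\qquad\operatorname{Re}z\ge1.$$

If $u\in\mathcal D_0$, then $u=I^2u_{tt}$, so $\partial_t^\alpha u=I^{2-\alpha}u_{tt}$. The Laplace transform of $t^{\beta-1}/\Gamma(\beta)$ is $z^{-\beta}$, and therefore $\widetilde{Pu}=Q\tilde u$. On $\operatorname{Re}z=1$, both $Q$ and $1/Q$ are smooth with polynomially bounded derivatives. Thus $P\mathcal D_0\subset\mathcal D_0$. Moreover, for $g\in\mathcal D_s$ the formula
$$Sg(t,x)=\frac1{(2\pi)^{1+d}}\iint e^{zt+\mathrm ix\cdot\xi}\,\frac{\tilde g(z,\xi)}{Q(z,\xi)}\,d\tau\,d\xi,\qquad z=1+\mathrm i\tau,$$
defines a function with $e^{-t}Sg$ Schwartz.

The integrand is holomorphic in $\operatorname{Re}z>1$ and continuous up to the boundary. By (5) and integration by parts in $\tilde g$, it is bounded there by
$$C_g\,e^{(t-s)\operatorname{Re}z}\,|z|^{-2}(1+|\xi|)^{-d-1}.$$
Shifting the line of integration to the right, with $\operatorname{Re}z\to\infty$, shows that $Sg=0$ for $t<s$. Hence $S\mathcal D_s\subset\mathcal D_s$, and $S$ is the inverse of $P$ on $\mathcal D_0$.

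Let $u\in\mathcal D_0$ and $g=Pu$. Take a smooth function $\psi(t)\in[0,1]$ equal to $1$ for $t\le T$ and to $0$ for $t\ge T+\varepsilon$. Since $(1-\psi)g\in\mathcal D_T$, we have $u=S(\psi g)$ on $(0,T)$. Also
$$e^{-t}D_{ij}S(\psi g)=-\mathcal F^{-1}\big(m_1\mathcal F(e^{-t}\psi g)\big).$$
Applying Lemma 2 and letting $\varepsilon\to0$ gives $\|D^2u\|_{X_T}\le Ce^T\|g\|_{X_T}$. From $\partial_t^\alpha u=g+\Delta u$, (3), and interpolation for $Du$, we obtain
$$\|u\|_{E_T}\le Ce^T(1+T^\alpha)\|Pu\|_{X_T}.$$

By Lemma 1 this extends to all $u\in E_T$. So $P$ is injective and has closed range. The range contains the restrictions of functions in $\mathcal D_0$, which are dense in $X_T$. ∎

## 5. Freezing the coefficients

Put $L=\partial_t^\alpha-a^{ij}D_{ij}$.

**Lemma 4.** *There are $\eta,N>0$, depending only on $\alpha,d,p,q,\delta,K$, and $h_0\in(0,1]$, depending also on $r$, with the following property. Let $0<h\le h_0$, let $a$ satisfy (A1) on $(0,h)\times\mathbb R^d$, and suppose that*
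$$|a^{ij}(t,x)-a^{ij}(s,y)|\le\eta\qquad\text{for }s,t\in(0,h),\ |x-y|\le r.$$
*Then $L:E_h\to X_h$ is an isomorphism and $\|L^{-1}\|\le N$.*

*Proof.* Tile $\mathbb R^d$ by a lattice of cubes with side $r/\sqrt d$ and centres $x_n$. Let $\zeta_n$ be translates of one smooth function with values in $[0,1]$, such that $\zeta_n=1$ on the $n$-th cube and $\zeta_n$ is supported in its open double. Each point lies in at most $2^d$ supports, and $|x-x_n|\le r$ on $\operatorname{supp}\zeta_n$. Set $a_n=a(h/2,x_n)$ and $\sigma_n=a_n^{1/2}$.

Take $u\in C_c^\infty((0,\infty)\times\mathbb R^d)$. Only finitely many of the pieces $u_n=\zeta_nu$ are nonzero. They satisfy $\partial_t^\alpha u_n-a_n^{ij}D_{ij}u_n=g_n$, where
$$g_n=\zeta_nLu+\zeta_n(a^{ij}-a_n^{ij})D_{ij}u-a_n^{ij}\big(2D_i\zeta_n\,D_ju+u\,D_{ij}\zeta_n\big).$$

Choose points $y_n$ so far apart that the compact sets $y_n+\sigma_n^{-1}\operatorname{supp}\zeta_n$ are pairwise disjoint. Define
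$$v(t,y)=\sum_nu_n\big(t,\sigma_n(y-y_n)\big).$$
Then $v\in E_h$. Since $\sigma_n$ is symmetric and $\sigma_n^2=a_n$, the chain rule gives
$$Pv(t,y)=\sum_ng_n\big(t,\sigma_n(y-y_n)\big).$$

In both sums the terms have disjoint supports, and $\sqrt\delta\le\sigma_n\le\sqrt K$. Hence, at each fixed time $t\in(0,h)$,
$$\|D^2u\|_{L_p}^p\le\sum_n\|D^2u_n\|_{L_p}^p\le C\|D^2v\|_{L_p}^p,$$
$$\|Pv\|_{L_p}^p\le C\sum_n\|g_n\|_{L_p}^p\le C\|Lu\|_{L_p}^p+C\eta^p\|D^2u\|_{L_p}^p+C_r\|u\|_{H^1_p}^p.$$

Take $p$-th roots and then $L_q$-norms in $t$. Since $h\le1$, Lemma 3 gives $\|D^2v\|_{X_h}\le C\|Pv\|_{X_h}$, which links the two lines:
$$\|D^2u\|_{X_h}\le C\|Lu\|_{X_h}+C\eta\|D^2u\|_{X_h}+C_r\|u\|_{L_q((0,h);H^1_p)}.$$
Using $\partial_t^\alpha u=Lu+a^{ij}D_{ij}u$ and (4), we get
$$\|u\|_{E_h}\le C\|Lu\|_{X_h}+\big(C\eta+C_rh^{\alpha/2}\big)\|u\|_{E_h}.$$

Choose $\eta$ and $h_0$ so that $C\eta\le\frac14$ and $C_rh_0^{\alpha/2}\le\frac14$, and put $N=2C$. Then $\|u\|_{E_h}\le N\|Lu\|_{X_h}$, and by density this holds on all of $E_h$.

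The matrices $(1-\mu)\mathrm{Id}+\mu a$, $0\le\mu\le1$, satisfy the same hypotheses. So the same estimate holds for $(1-\mu)P+\mu L$. Since $P$ is onto, the method of continuity shows that $L$ is onto. ∎

## 6. Proof of the Theorem

Take $\eta,N,h_0$ from Lemma 4. Write (1) as $Lu=F(u)$, where $F(u)=b^iD_iu+cu+f(t,u)$. Fix $\varepsilon=1/(4N)$. At each time, (A1) and (A3) give
$$\|F(u)-F(u')\|_{L_p}\le\frac1{4N}\|u-u'\|_{H^2_p}+(C+K_\varepsilon)\|u-u'\|_{H^1_p}.\tag{7}$$
By (4), we can fix $h\le\min(h_0,r)$ so small that
$$(C+K_\varepsilon)\|w\|_{L_q((0,h');H^1_p)}\le\frac1{4N}\|w\|_{E_{h'}}\qquad\text{for all }h'\le h,\ w\in E_{h'}.\tag{8}$$

Divide $(0,T)$ into at most $T/h+\ell$ intervals of length at most $h$, each contained in some $(T_{k-1},T_k)$. We argue by induction over these intervals. Let $(s,s')$ be one of them, and suppose that (1) has exactly one solution $u\in E_s$ on $(0,s)$. For $s=0$ nothing is assumed, and we take $u=0$.

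*Extension.* Extend $Pu$ by zero to $(0,s')$, and let $v\in E_{s'}$ be its preimage under $P$. By Lemma 3, $v=u$ on $(0,s)$ and $\|v\|_{E_{s'}}\le C_T\|u\|_{E_s}$.

*Reduction to $(s,s')$.* Let $Z$ be the space of functions in $E_{s'}$ that vanish on $(0,s)$. If $w\in Z$, then $\partial_t^\alpha w$ also vanishes on $(0,s)$, by the injectivity of $I^\alpha$. Therefore $w\mapsto w(s+\cdot)$ is an isometry of $Z$ onto $E_{s'-s}$ that commutes with $\partial_t^\alpha$. By (A2)$_\eta$ and Lemma 4, the operator
$$L:Z\to X':=L_q((s,s');L_p)$$
has an inverse $\mathcal R$ with $\|\mathcal R\|\le N$.

By uniqueness on $(0,s)$, every solution on $(0,s')$ has the form $v+w$ with $w\in Z$. Each such function solves (1) on $(0,s)$. It solves (1) on $(s,s')$ exactly when
$$w=\mathcal R\big(F(v+w)-Lv\big),\tag{9}$$
where the argument of $\mathcal R$ is restricted to $(s,s')$.

*Contraction.* By (7) and (8), the right side of (9) is a map $Z\to Z$ with Lipschitz constant at most $\frac12$. It has a unique fixed point $w$, and
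$$\|w\|_{E_{s'}}\le2N\|F(v)-Lv\|_{X'}\le2N\|f_0\|_{X_T}+C(1+K_\varepsilon)\|v\|_{E_{s'}}.$$
Thus $v+w$ is the unique solution on $(0,s')$, and
$$\|v+w\|_{E_{s'}}\le C_T(1+K_\varepsilon)\|u\|_{E_s}+2N\|f_0\|_{X_T}.$$

After at most $T/h+\ell$ steps we obtain existence and uniqueness on $(0,T)$, together with $\|u\|_{E_T}\le N_0\|f_0\|_{X_T}$. Since $h$ depends only on $\alpha,d,p,q,\delta,K,K_\varepsilon,r$, the constant $N_0$ has the stated dependence. ∎
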